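# On the classification of holomorphic maps from $\mathcal A_2$ to moduli spaces of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Si and Sun proved that the number of nonconstant holomorphic orbifold maps $\mathcal A_2\to\mathcal F_4$ is at least $2$ and less than $2^{20249}$. We show that it is $48$. More generally, we determine all such maps $\mathcal A_2\to\mathcal F_{2d}$ in every degree: each is obtained by choosing a polarization on one of six explicit variations of Hodge structure. There are $22$ maps in degree two, and the number of maps has order of magnitude $d^{15/2}$.

## 1. Introduction

Farb [Far22] showed that for $g\ge3$ the Torelli map is the only nonconstant holomorphic orbifold map $\mathcal M_g\to\mathcal A_g$. In [Far24] he asked how far other classical constructions are unique in the same sense. A test case is the Kummer construction, which attaches a quartic K3 surface to a principally polarized abelian surface. Here uniqueness fails. Ding, Si and Sun [DSS26, Theorem 1.3] found a second map and proved that there are fewer than $2^{20249}$. We know of no other estimate. In this paper we list all the maps.

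Let $\Gamma=\mathrm{Sp}(4,\mathbb Z)$ and $\mathcal A_2=\mathbb H_2/\Gamma$. Let $\Lambda$ be the K3 lattice, $T_{2d}$ the orthogonal complement of a primitive vector of square $2d$, and $\mathcal D$ a component of its period domain. The moduli space of quasi-polarized K3 surfaces of degree $2d$ is $\mathcal F_{2d}=\mathcal D/\widetilde O^+(T_{2d})$. The target used in [DSS26] is the double cover $\mathcal F_4'=\mathcal D/\widetilde{SO}^+(T_4)$ of $\mathcal F_4$, and we treat both.

A holomorphic map between these quotients is an *orbifold map* if it has a holomorphic lift $\mathbb H_2\to\mathcal D$ which is equivariant for some homomorphism of the groups, called a monodromy. We write $\mathrm{Hol}_{\mathrm{nc}}$ for the set of nonconstant orbifold maps.

**Theorem 1.1** (= Theorem 6.2). *We have*
$$\#\mathrm{Hol}_{\mathrm{nc}}(\mathcal A_2,\mathcal F_4)=\#\mathrm{Hol}_{\mathrm{nc}}(\mathcal A_2,\mathcal F'_4)=48,\qquad \#\mathrm{Hol}_{\mathrm{nc}}(\mathcal A_2,\mathcal F_2)=22 .$$

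This follows from a classification which does not depend on the degree. Put $P=U^2\oplus\langle-2\rangle$. In §2.3 we construct six variations of Hodge structure over $\mathcal A_2$ with fibre $\Lambda$, which we call the six *families*. The table gives the generic transcendental lattice $S$ and the lattice $M_i$ of monodromy invariant classes. A primitive $h\in M_i$ of square $2d$ defines a period map $p_{i,h}:\mathcal A_2\to\mathcal F_{2d}$.

| $i$ | $S$ | $M_i$ | maps to $\mathcal F_4$ | maps to $\mathcal F_2$ |
|---|---|---|---|---|
| 1 | $P$ | $U\oplus E_8\oplus E_7$ | 14 | 7 |
| 2 | $P(2)$ | $U\oplus E_6\oplus D_4$ | 25 | 9 |
| 3 | $P(2)$ | $\langle4\rangle\oplus\left(\begin{smallmatrix}-2&-1\\-1&-8\end{smallmatrix}\right)$ | 2 | 1 |
| 4 | $P(3)$ | $U\oplus E_8\oplus A_1$ | 3 | 2 |
| 5 | $P(3)$ | $U\oplus D_4\oplus A_1$ | 3 | 2 |
| 6 | $P(3)$ | $\langle4\rangle\oplus\langle-2\rangle$ | 1 | 1 |

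**Theorem 1.2** (= Theorem 5.3). *For every $d\geq1$, every nonconstant orbifold map $\mathcal A_2\to\mathcal F_{2d}$ is one of the maps $p_{i,h}$.*

Family 3 is the Kummer family, and its two quartic models are the Kummer and Weddle surfaces. Family 1 consists of the Shioda–Inose partners studied in [Kum08, CD12], and it contains the second map of [DSS26]. The lattices $M_1,M_2,M_5$ are also the trivial lattices of the elliptic surfaces $G^{(1)},G^{(2)},G^{(3)}$ of Kumar and Kuwata [KK18].

We start from the decomposition of the monodromy into a moving and a definite part, as in [DSS26]. There the gluing of the two parts is estimated. Here we determine it, by showing that the definite part has level dividing $12$ and then treating the primes $2$ and $3$ separately. At the prime $2$ we use Borcherds' method [Bor87] and Kondō's polyhedron [Kon98]. The final count uses the gluing method of Kneser and Nishiyama [Nis96]. Apart from published character tables, no machine computation is needed.

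One map can have several monodromies. If these are counted separately, as for morphisms of stacks, Theorem 1.1 gives the bound $2^{152}$ in degree four (§7.2). We have not computed this finer number exactly.

### Organization of the paper

In §2 we translate the problem into lattice theory and construct the families. In §3 we restrict the moving part. Sections 4 and 5 complete the classification, and §6 contains the count. In §7 we discuss the growth in $d$ and the choice of monodromy.

## 2. Preliminary

### 2.1. Basics on lattice theory

Root lattices occurring inside an indefinite lattice are taken negative definite, and a root is then a vector of square $-2$. We write $A_L=L^\vee/L$ for the discriminant form of an even lattice $L$. By Milgram's formula it determines the signature of $L$ modulo $8$. We use two results of Nikulin [Nik79].

**(N1)** Let $L_1,L_2$ be orthogonal complements of each other in an even lattice $L$. Then $Z=L/(L_1\oplus L_2)$ is the graph of an anti-isometry between subgroups of $A_{L_1}$ and $A_{L_2}$, and $A_L=Z^\perp/Z$. Every such graph occurs. A pair of isometries extends to $L$ exactly when it preserves $Z$. The lattice $L$ is unimodular exactly when the subgroups are all of $A_{L_1}$ and $A_{L_2}$.

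**(N2)** Let $L$ be even and indefinite, with $A_L$ generated by at most $\operatorname{rk}L-2$ elements. Then $L$ is determined by its signature and $A_L$, and $O(L)\to O(A_L)$ is onto.

### 2.2. Maps and lattice data

Let $e_1,e_2,f_1,f_2$ be a symplectic basis of $\mathbb Z^4$, and let $t_v$ be the transvection in $v$. We identify $P$ with the primitive part of $\bigwedge^2\mathbb Z^4$. The summand $U^2$ is spanned by
$$b_1=e_1\wedge e_2,\quad b_2=f_1\wedge f_2,\quad b_3=e_1\wedge f_2,\quad b_4=e_2\wedge f_1,$$
and $\langle-2\rangle$ is spanned by $b_5=e_1\wedge f_1-e_2\wedge f_2$. This gives a surjection $r:\Gamma\to SO^+(P)$ and identifies $\mathbb H_2$ with the period domain of $P$.

The commutator subgroup $G$ of $\Gamma$ is the preimage of $\mathfrak A_6\subset\mathfrak S_6=\mathrm{Sp}(4,\mathbb F_2)$. The modules $V=\mathbb F_2^4$ and $V'=P/2P^\vee$ are simple and not isomorphic.

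A *datum* $(\varphi,\rho,h)$ consists of:

- a primitive embedding $\varphi:S\to\Lambda$, where $S=P(a)$ with $a\geq1$, or $S=P^\vee(a)$ with $4\mid a$;
- a homomorphism $\rho:\Gamma\to O(\Lambda)$ with $\rho(\gamma)\varphi=\pm\varphi\, r(\gamma)$;
- a primitive $\rho$-invariant vector $h$ of square $2d>0$.

The sign is a character, so it is trivial on $G\supset\Gamma(2)$. Put $\mathrm{NS}=\varphi(S)^\perp$ and $N=h^\perp\cap\mathrm{NS}$. The lattice $N$ is negative definite of rank $16$, so $\Gamma$ acts on $\mathrm{NS}$ through a finite group. The datum is *reduced* if $\Gamma$ fixes a vector of $\mathrm{NS}$ of positive square which is orthogonal to no root of $\mathrm{NS}$.

Identify $h^\perp$ with $T_{2d}$ by an isometry of $\Lambda$ which takes $h$ to the standard vector and $\varphi(\mathbb H_2)$ into $\mathcal D$. In this way each datum defines an element of $\mathrm{Hol}_{\mathrm{nc}}(\mathcal A_2,\mathcal F_{2d})$.

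**Lemma 2.1.** *Every nonconstant orbifold map comes from a datum. Two data define the same map if and only if $S=S'$ and some $g\in O(\Lambda)$ satisfies $g\varphi=\varphi'$ and $gh=\pm h'$. Every datum can be made reduced by changing $\rho$ alone.*

*Proof.* The first step is [DSS26, Proposition 6.2], whose proof works for every $d$. By metric rigidity [Mok89, To89], a lift $\mathbb H_2\to\mathcal D$ is totally geodesic. By [Iha67], it is induced by a linear isometric embedding $P_{\mathbb R}\to (T_{2d})_{\mathbb R}$, unique up to sign. This embedding intertwines $\pm r$ with the monodromy. Since its orthogonal complement is definite, it spans the space of such intertwiners. A multiple of it is therefore rational.

The preimage of $T_{2d}$ is a $\Gamma$-stable lattice in $P_{\mathbb Q}$. For odd $p$ the module $P/pP$ is simple. The modules $P/2P$ and $P^\vee/2P^\vee$ have length two and do not split, because $\Gamma$ preserves no nondegenerate quadratic form on $V'$. So every stable lattice is a multiple of $P$ or $P^\vee$. Evenness gives the stated scales.

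Two lifts induce the same map exactly when they differ by an element of $\widetilde O^+(T_{2d})$. This gives the second assertion.

Finally, fix a chamber for the Weyl group of $N$. Multiply each $\rho(\gamma)$ by the unique element of this Weyl group for which the product preserves the chamber. The result is again a homomorphism. It fixes $nh+\varrho$, where $\varrho$ is the sum of the positive roots of $N$. For large $n$ this vector has positive square and is orthogonal to no root of $\mathrm{NS}$. ∎

### 2.3. Construction of period maps

We construct pairs $(\varphi_i,\rho_i)$ with invariant lattice $M_i$.

**Family 1.** Embed $P$ in $\Lambda$ with complement $M_1$, and let $\rho_1=r\oplus\mathrm{id}$.

**Family 2.** Let $\delta_1,\delta_2,\delta_3$ be the simple roots of $A_3$, with $\delta_2$ in the middle. Let $\eta_j=\varepsilon_{2j-1}-\varepsilon_{2j}\in A_{11}$ for $1\le j\le6$. Adjoin the vector
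$$\tfrac12(\delta_1+\delta_3+\eta_1+\dots+\eta_6)$$
to $A_3\oplus\bigoplus\mathbb Z\eta_j$ and to $A_3\oplus A_{11}$. This gives negative definite lattices $R\subset \widehat R$, with $R$ primitive. One computes $A_R\cong A_{P(2)}$ and $A_{\widehat R}\cong A_{D_4\oplus A_2}$.

Glue $\widehat R$ to $M_2$ to obtain the even unimodular lattice $\mathrm{II}_{1,25}$. By (N2), $R^\perp$ is the complement $\mathrm{NS}$ of $P(2)$ in $\Lambda$. Let $\xi\in A_{M_2}$ correspond to the class of $\frac12(\delta_1+\delta_3)$.

The map $O(A_R)\to \mathrm{Sp}(A_R[2]/2A_R)\cong\mathfrak S_6$ has kernel $\pm1$. Hence
$$O(A_R)=\{\pm1\}\times\mathfrak S_6,\tag{2.1}$$
where $\mathfrak S_6$ permutes the $\eta_j$, and $\Gamma$ maps onto $O(A_R)/\pm1$. For each $\gamma$, exactly one of $\pm r(\gamma)$ acts on $A_{P(2)}$ as a permutation $\pi(\gamma)$. Realize $\pi(\gamma)$ in $W(A_{11})$ by permuting the six pairs of coordinates, and put $\rho_2(\gamma)=\pm r(\gamma)\oplus\pi(\gamma)|_{\mathrm{NS}}$. The invariant lattice is $M_2$.

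**Family 3.** Here $\Lambda$ is the cohomology of the Kummer surface. The lattice $\mathrm{NS}$ is generated by the sixteen nodes $n_v$ ($v\in V$) and the sixteen tropes. Each trope is $\frac12(H-\text{six nodes})$, where $H^2=4$ and $H\cdot n_v=0$. The group $\Gamma$ acts on $P(2)$ by $r$, fixes $H$, and permutes the nodes linearly. With $n'=\sum_{v\ne0}n_v$, the invariant lattice of both $\Gamma$ and $G$ is
$$M_3=\langle H,\ n_0,\ \tfrac12(n_0+n')\rangle .$$

**Families 4, 5 and 6.** Let $\Omega=\mathrm{PSp}(4,\mathbb F_3)$, the rotation subgroup of $W(E_6)$. We use three positive definite even $\Omega$-lattices.

- $L_4=E_6^\vee(3)$, which has minimum $4$.
- $L_5=K$ is the $\mathbb Z[\omega]$-lattice, with $\omega=e^{2\pi i/3}$, spanned by the $270$ roots of the complex reflection group $G_{33}=\{\pm1\}\times\Omega$. The roots form one orbit and have Hermitian norm $2$. We use the trace form, for which they have norm $4$.
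- $L_6$ is the even sublattice of the odd lattice $\bigwedge^2E_6$.

The lattice $K$ is the Hermitian complement of a minimal vector in the Coxeter–Todd lattice, which is unimodular over $\mathbb Z[\omega]$ and has minimum $4$ [CS99, LT09]. So its Hermitian dual $K^\#$ satisfies $K^\#/K\cong A_{D_4}$, and the vectors of $K^\#\setminus K$ have odd norm at least $3$.

The $3$-part $Y_i$ of $A_{L_i}$ is $\mathbb F_3^5$, and $\Omega$ acts as the commutator subgroup of $O(Y_i)=\{\pm1\}\times\mathrm{Aut}(\Omega)$. A reflection of $E_6$, or complex conjugation on $K$, induces the outer automorphism of $\Omega$. Thus
$$O(L_i)\to O(Y_i)\ \text{ is onto.}\tag{2.2}$$

There are two nondegenerate forms on $\mathbb F_3^5$, and they are negatives of each other. Call the one of signature $6$ modulo $8$ *standard*. By Milgram's formula, $Y_4$, $Y_5$ and the $3$-part of $A_{P(3)}$ are standard, while that of $A_{P(6)}$ is not. Over $\mathbb Z_3$ we have $E_6=D_5\oplus\langle12\rangle$, so $Y_4$ and $Y_6$ are both the $3$-part of $A_{D_5(3)}$. Hence $Y_6$ is standard too. The $2$-part of $A_{L_6}$ is cyclic of order $4$, and Milgram's formula now identifies it with $A_{\langle4\rangle}$.

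Glue $P(3)$ to $L_i(-1)$ along the $3$-parts. The resulting discriminant form is opposite to that of $M_i$, so a further gluing with $M_i$ gives $\Lambda$. Let $\Gamma$ act by $r$ on $P(3)$, through the induced map $\Gamma\to\Omega$ on $L_i$, and trivially on $M_i$.

**Lemma 2.2.** *Each $\rho_i$ has determinant one.*

*Proof.* This is clear for $i=1,4,5,6$. For $i=3$, a transvection acts on the nodes by four transpositions.

For $i=2$, the reflection in $b_1+b_2$ equals $-r(\gamma)$ for some $\gamma$. On $A_R$ it is the reflection in an element of order two and odd square outside $2A_R$. These elements are the classes $\frac12(\eta_j+\eta_k)$, so $\pi(\gamma)$ is a transposition. Thus $\gamma\notin G$ and $\rho_2(\gamma)$ is a product of two reflections. ∎

## 3. The moving part

The group $\mathcal E=\Gamma(6)/\Gamma(12)\cong\Gamma(2)/\Gamma(4)$ is generated by the $t_v^6$. Its characters are $t_v^6\mapsto(-1)^{Q(v)}$, where $Q$ runs through the quadratic forms on $V$.

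**Lemma 3.1.** *Let $W$ be a rational representation of $\Gamma$ with finite image and $\dim W\le16$.*

1. *$W$ factors through $\Gamma/\Gamma(12)=\mathrm{Sp}(4,\mathbb Z/4)\times \mathrm{Sp}(4,\mathbb F_3)$.*
2. *If $\mathcal E$ acts nontrivially, then $\mathrm{Sp}(4,\mathbb F_3)$ acts trivially, and the nonzero forms $Q$ occurring in $W$ are one of the following:*
   - *(a) the six odd theta characteristics, each twice;*
   - *(b) the fifteen nonzero linear forms, each once;*
   - *(c) the fifteen forms whose zero set is a Lagrangian plane, each once.*
3. *If $\dim W\le4$, then $G$ acts trivially.*

*Proof.* (1) Let $n$ be the order of $t_{e_1}$ on $W$. The normal closure of $t_{e_1}^n$ is $\Gamma(n)$ [Men65], so $W$ factors through $\mathrm{Sp}(4,\mathbb Z/n)$. Let $q=p^k$ exactly divide $n$. The abelian subgroup $\left\{\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)\right\}$ of $\mathrm{Sp}(4,\mathbb Z/q)$ has a character of order $q$ on $W_{\mathbb C}$. Such a character is a primitive binary quadratic form $F$ modulo $q$. Its whole orbit under $\mathrm{GL}_2(\mathbb Z/q)$ occurs in $W_{\mathbb C}$. By rationality, so do all unit multiples of these forms.

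For odd $p$, the orbit of $F$ modulo $p$ and up to scalars has $p+1$ or $p(p\pm1)/2$ elements. This gives at least $6\cdot4$ characters if $p\ge5$, and at least $3\cdot6$ if $9\mid q$.

Suppose $8\mid q$. If the middle coefficient of $F$ is odd, all $64$ forms modulo $8$ congruent to $F$ modulo $2$ are equivalent. Otherwise we may take $F=ux^2+cy^2$ with $u$ odd. Its reduction modulo $2$ has three conjugates. The unit multiples of $F(x,y)$ and $F(x+2y,y)$ are eight distinct forms modulo $8$ with the same reduction. This gives at least $24$ characters. Hence $n\mid12$.

(2), (3) If $Q\neq0$ occurs, its stabilizer in $\mathfrak S_6$ has index at most $16$. So it contains one of the two classes of $\mathfrak A_5$, the group $\mathfrak S_3\wr \mathfrak S_2$, or one of the two classes of $\mathfrak S_2\times\mathfrak S_4$. The orbits of these five groups on $V\setminus0$ have sizes
$$15,\qquad 5+10,\qquad 6+9,\qquad 1+6+8,\qquad 3+12 .$$
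The support of $Q$ has size $4,6,8,10$ or $12$. The second, third and fifth groups therefore give an odd theta characteristic, an even one, and type (c), respectively. For the fourth group the orbit of size $8$ gives type (b). The orbit of size $6$ gives no quadratic form, since the sum of the two would have support of size $14$.

If $Q$ is a theta characteristic and $Q(v)=1$, then $t_v$ fixes $Q$, and $t_v^3$ has square $-1$ on the $Q$-eigenspace. This eigenspace thus has even dimension. That excludes the ten even characteristics and gives the multiplicities in (2).

Nontrivial rational representations of $\mathfrak A_6$ and $\mathrm{Sp}(4,\mathbb F_3)$ have dimension at least $5$. This proves (3). It also completes (2), because $\mathrm{Sp}(4,\mathbb F_3)$ preserves the eigenspaces of $\mathcal E$, and these have dimension at most $4$. ∎

**Proposition 3.2.** *In every datum, $S=P(a)$ with $a\mid6$.*

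*Proof.* The element $r(t_{e_1})$ has order $a$ on $A_S\cong A_{\mathrm{NS}}$. Lemma 3.1 for $N_{\mathbb Q}$ gives $a\mid12$.

Suppose $4\mid a$. If $S=P(a)$, then $P^\vee(a)/P(a)$ is an invariant isotropic subgroup of $A_S$. It defines an invariant even overlattice of $\mathrm{NS}$. Gluing this to $P^\vee(a)$ gives another datum, possibly of another degree. So we may assume that $S=P^\vee(a)$ and that the datum is reduced.

Now $\mathcal E$ acts nontrivially on $N$. By Lemma 3.1(2), $\Gamma(4)$ acts trivially on $\mathrm{NS}$, so $a=4$ and $A_S\cong P/4P^\vee$. We exclude the three cases of that lemma.

In case (a), the stabilizer of $Q$ is an extension of $\mathfrak S_5$ by $\mathcal E$. It acts on the eigenspace through a finite subgroup of $\mathrm{GL}_2(\mathbb Q)$. This quotient is solvable, hence a $2$-group. So modulo $2$ the lattice $\mathrm{NS}^\vee$ has only the composition factors of the permutation module on the six odd characteristics, namely $V$ and the trivial module. But $V'$ is a quotient of $A_S$.

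In case (b), let $\gamma$ be $1$ on $\langle e_1,f_1\rangle$ and $-1$ on $\langle e_2,f_2\rangle$. Modulo $\Gamma(4)$ it equals $t_{e_2}^2t_{f_2}^2t_{e_2+f_2}^2$, so it acts trivially on $\mathrm{NS}$. But it acts by $-1$ on $(\mathbb Z/4)^4\subset A_S$.

In case (c), let $s=t_{e_1+e_2}^2t_{e_1}^{-2}t_{e_2}^{-2}$. Then
$$(r(s)-1)P\subset\langle4b_1,2b_5\rangle\subset4P^\vee,$$
so the normal closure of $s$ acts trivially on $A_S$. On the eigenline belonging to a Lagrangian plane, $s$ acts by $-1$ exactly when that plane is transverse to $\langle e_1,e_2\rangle$. The image of the normal closure in $O(\mathrm{NS})$ is therefore an elementary abelian $2$-group on which $\mathfrak A_6$ acts nontrivially. It must contain $(\mathbb Z/2)^4$.

Extend this action by the identity on $S$. Since the datum is reduced, the Torelli theorem realizes it as a symplectic action on a K3 surface. The invariant lattice of a symplectic action of $(\mathbb Z/2)^4$ is $U(2)^3\oplus\langle-8\rangle$ [GS09]. It cannot contain $S=U(4)^2\oplus\langle-2\rangle$, since all its squares are divisible by $4$. ∎

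## 4. The case of level three

**Proposition 4.1.** *Suppose a reduced datum has $3\mid a$. Then $a=3$, and after an isometry of $\Lambda$ we have $\varphi=\varphi_i$ and $h\in M_i$ for some $i\in\{4,5,6\}$.*

*Proof.* *Step 1: the definite coinvariant lattice.* The group $\Gamma(4)$ acts on $\mathrm{NS}$ through the perfect group $\mathrm{Sp}(4,\mathbb F_3)$. Let $I$ be the augmentation ideal of its integral group ring, so that $I^2=I$. Let $C$ be the orthogonal complement of $\Lambda^{\Gamma(4)}$, and write $C\cap \mathrm{NS}=L(-1)$. Then $L$ is positive definite of rank at most $16$. It has no vectors of norm $2$, because the datum is reduced.

The action on $A_C\cong A_{C^\perp}$ is trivial. The only nontrivial composition factor of $A_S$ is its $3$-part. By (N1), this $3$-part is glued entirely to $L(-1)$, and
$$A_L=Y\oplus A',\qquad Y=IA_L\ \text{ is isometric to the $3$-part of }A_S,\tag{4.1}$$
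with trivial action on $A'$. In particular $a=3$ if and only if $Y$ is standard.

*Step 2: the rational representation.* The group $\mathrm{Sp}(4,\mathbb F_3)$ has five nontrivial irreducible rational representations of dimension at most $16$. The dimensions of their composition factors over $\mathbb F_2$ and $\mathbb F_3$ are as follows [ATLAS, JLPW95].

| | $W_6$ | $W_8$ | $W_{10}$ | $W_{15}$ | $W'_{15}$ |
|---|---|---|---|---|---|
| mod 2 | 6 | 8 | 8, 1, 1 | 14, 1 | not needed |
| mod 3 | 5, 1 | 4, 4 | 5, 5 | 10, 5 | 14, 1 |

Here $W_6,W_{10},W_{15}$ are spanned by $L_4,L_5,L_6$, and the centre acts by $-1$ on $W_8$. For $p\geq5$ the complex constituents stay irreducible modulo $p$. Since $Y$ must occur, $L_{\mathbb Q}$ is one of
$$W_6,\quad W_6^2,\quad W_{10},\quad W_{15},\quad W_6\oplus W_8,\quad W_6\oplus W_{10}.$$

Modulo every prime, $W_8$ has no composition factor in common with $W_6$ or with (4.1). In the fifth case $L\cap W_8$ would thus be an even unimodular summand, namely $E_8$. This is impossible, as $L$ has no roots.

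In the second and sixth cases we have $a=3$. Indeed, $\Gamma(3)$ acts on $L_{\mathbb Q}$ through the commutant, whose finite subgroups are solvable. On the complement of $L_{\mathbb Q}$ in $N_{\mathbb Q}$, Lemma 3.1(3) applies. So $\Gamma(3)$ has solvable image in $O(\mathrm{NS})$, whereas its image in $O(A_{P(6)})$ is not solvable.

*Step 3: multiples of $W_6$.* Let $\alpha,\beta,\gamma,\delta$ be a chain of type $A_4$ in $E_6$, and let $s_\alpha$ denote the reflection in $\alpha$. The element
$$(s_\alpha s_\beta-s_\beta s_\alpha)(s_\gamma s_\delta-s_\delta s_\gamma)\in\mathbb Z[\Omega]$$
acts as $x\mapsto\pm(x,\delta)\alpha$. As $\Omega$ is transitive on roots, $\mathbb Z[\Omega]$ induces every map $x\mapsto(x,u)v$ with $u,v\in E_6$.

Write $L_{\mathbb Q}=E_6\otimes\mathbb Q^m$ with a product form. Let $B\subset\mathbb Q^m$ be spanned by the contractions of $L$ with $E_6$. Then
$$E_6\otimes B\subset L\subset E_6^\vee\otimes B,\qquad IL^\vee=E_6\otimes B^\vee .$$
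So $B$ is integral, and (4.1) gives $\det B=3$. There are three such lattices.

- If $B=\langle1\rangle\oplus\langle3\rangle$, then $L$ has roots.
- If $B=A_2$, then $B=\langle2\rangle\oplus\langle6\rangle$ over $\mathbb Z_3$, and $Y$ is the $3$-part of $A_{D_5(6)}$. This is not standard, contrary to Step 2.
- If $B=\langle3\rangle$, then $L=E_6(3)$ would give $|IA_L|=3^6$. Hence $L=L_4$.

*Step 4: the cases containing $W_{10}$.* Put $L'=L\cap W_{10}$. The image of $\mathbb Z[\Omega]$ contains the reflections of $G_{33}$. It therefore contains all maps $x\mapsto\langle x,u\rangle v$ with $u,v\in K$, where $\langle\ ,\ \rangle$ is the Hermitian form. The fractional ideal $\langle L',K\rangle$ of $\mathbb Z[\omega]$ is principal. After rescaling we get $K\subset L'\subset K^\#$.

The form on $L'$ is $c$ times the trace form, for a positive integer $c$. Over $\mathbb Z_2$ the lattice $L'$ is an orthogonal summand of $L$, by the table. So (4.1) forces $c$ to be odd, and evenness gives $L'=K(c)$. If $L=L'$, then (4.1) gives $c=1$, so $L=L_5$.

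Otherwise $L$ has rank $16$ and $a=3$. By (4.1), the $W_6$-summand is unimodular over $\mathbb Z_2$, so the $2$-part of $A_L$ is $A_{D_4}$. Its elements have integral squares, so none is glued to the $2$-part $A_{\langle2\rangle}$ of $A_S$. Thus $A_C$ is not cyclic, although $C^\perp$ has rank one. This is a contradiction.

*Step 5: the case $W_{15}$.* Put $X=\bigwedge^2E_6$, and let the form on $L$ be $c$ times that of $X$, with $c\in\mathbb Q_{>0}$. Write $[X:L]$ for the relative index in the Grothendieck group of finite $\Omega$-modules, modulo trivial modules. All composition factors are self-dual, so
$$[A_L]=[A_X]+[X:cX]+2[X:L].$$
Here $[A_L]=[A_X]=[Y]$. Every reduction of $X$ is multiplicity free, so $c$ is a square. Rescale $L$ so that $c=1$. Then $[X:L]=0$.

The modules $X/(X\cap L)$ and $L/(X\cap L)$ have no common composition factor. To see this, take homomorphisms from the projective cover of such a factor into $X\otimes\mathbb Z_p$ and $L\otimes\mathbb Z_p$. These form two lattices in a line, and one contains the other. Hence both modules have only trivial factors, and $IL=IX$.

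The vectors $\alpha\wedge\beta$, for roots with $(\alpha,\beta)=-1$, span $X$. They form one $\Omega$-orbit, which is closed under negation. So $X/IX$ has order at most two, and $IX=L_6$. Finally, $L/L_6$ is an isotropic subgroup of $A_{L_6}$ with trivial action. It lies in $A_{\langle4\rangle}$ and therefore vanishes. Thus $L=L_6$.

*Step 6: conclusion.* We have $L=L_i$, so $Y$ is standard and $a=3$. Elements of order two in $A_L$ have integral squares, so $S$ and $L(-1)$ are glued only at $3$. By (2.2) this gluing is unique up to $O(L_i)$.

By (N2), $C^\perp\cong M_i$, and its gluing to $C$ is unique up to $O(M_i)$. For $i=6$ we use instead that there is one class of binary forms of discriminant $8$, and that $O(A_{M_6})=\pm1$. Since $h\in C^\perp$, the proof is complete. ∎

## 5. The Kummer case

Let $a=2$. By (N2) the embedding $\varphi$ is unique, and $\mathrm{NS}=R^\perp\subset \mathrm{II}_{1,25}$ is the Picard lattice of a generic Jacobian Kummer surface. By (2.1), every isometry of $\mathrm{NS}$ extends to $\mathrm{II}_{1,25}$, acting on $R$ through $\{\pm1\}\times\mathfrak S_6$. In any datum $\Gamma$ fixes $h$ and maps onto $O(A_{\mathrm{NS}})/\pm1$. So Lemma 2.1 gives:
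$$\text{two data define the same map}\iff h,h'\text{ lie in one $O(\mathrm{NS})$-orbit.}\tag{5.1}$$

The hyperplanes orthogonal to the roots of $\mathrm{II}_{1,25}$ outside $R$ divide the positive cone of $\mathrm{NS}_{\mathbb R}$ into polyhedra.

**Theorem 5.1** (Kondō [Kon98]; see [Kum14, §3.1 and Lemma 1]). *One of these polyhedra, $D'$, has the following properties. Its closure meets every $O(\mathrm{NS})$-orbit of lattice vectors of positive square. Its stabilizer is $(\mathbb Z/2)^5\rtimes\mathfrak S_6$. This group is generated by the index two subgroup $V\rtimes\mathfrak S_6$ of affine permutations of the nodes and by a switch, which exchanges nodes and tropes.*

**Proposition 5.2.** *In a reduced datum with $a=2$, the vector $h$ is $O(\mathrm{NS})$-equivalent to a vector of $M_2$ or $M_3$.*

*Proof.* Extend the action of $\Gamma$ to $\mathrm{II}_{1,25}$. Then $G$ fixes $A_3$ and permutes the $\eta_j$ through $\mathfrak A_6$. Let $\Psi$ be the set of roots of $\mathrm{II}_{1,25}$ orthogonal to $\mathrm{NS}^G$. It is a finite $\Gamma$-stable root system containing the roots of $R$. Since the datum is reduced, no root of $\Psi$ is orthogonal to $R$. By double transitivity, the $\eta_j$ lie either in one irreducible component of $\Psi$ or in six different ones.

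*Case 1: one component.* The $\eta_j$ span a primitive copy of $A_1^6$. The lattice $E_8$ has no such primitive sublattice, because the complement would have rank two. So the component is not of type $E$.

Suppose it has type $D_n$. By double transitivity no two $\eta_j$ involve the same pair of coordinates, so we may write $\eta_j=\varepsilon_{2j-1}-\varepsilon_{2j}$. Then the root $\varepsilon_1+\varepsilon_2$ is orthogonal to $R$, which is excluded.

The component therefore has type $A_n$, and the $\eta_j$ lie in a subsystem $A_{11}$ orthogonal to $A_3$. So $R+A_{11}$ is a copy of $\widehat R$. It is primitive, because $A_{\widehat R}$ has no nonzero isotropic element. By (N2), an isometry of $\mathrm{II}_{1,25}$ preserving $R$ takes it to the copy used in §2.3. This isometry takes $h$ into $M_2$.

*Case 2: six components.* Call them $\Psi_1,\dots,\Psi_6$. The only other component is the one, $\Psi_0$, containing $A_3$. No root of $\Psi_0$ is orthogonal to $A_3$, so $\operatorname{rk}\Psi_0\le5$. No root of $\Psi_j$ is orthogonal to $\eta_j$, so $\Psi_j$ is $A_1$ or $A_2$.

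The orthogonal complement of $R$ in the span of $\Psi$ is thus a sum $Z_0\oplus Z_1$ of representations of $\Gamma$. Here $\dim Z_0\le2$, and $Z_1$ is either zero or a sum of six lines permuted like the $\eta_j$. This complement lies in $\mathrm{NS}_{\mathbb Q}$ and is orthogonal to $\mathrm{NS}^G$, so it has no nonzero $G$-fixed vector.

Lemma 3.1(3) gives $Z_0=0$. On $Z_1$ the group $\mathcal E$ acts trivially, by Lemma 3.1(2). So does $\mathrm{Sp}(4,\mathbb F_3)$, which preserves each line. Every six-dimensional representation of $\mathfrak A_6$ has a fixed vector, so $Z_1=0$. Hence $\Psi\subset R$.

A general vector of positive square in $\mathrm{NS}^G$ therefore lies in the interior of a polyhedron. By Theorem 5.1 we may assume that this polyhedron is $D'$. Then $G$ preserves $D'$. As $\Gamma$ acts on $\mathrm{NS}$ through $\Gamma/\Gamma(12)$, and $\mathcal E$ has no nontrivial $\mathfrak A_6$-invariant character, the image of $G$ is perfect. It is therefore a subgroup of $V\rtimes\mathfrak A_6$, and it maps onto $\mathfrak A_6$.

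Since $V$ is simple, this subgroup contains a complement to $V$. The group $H^1(\mathfrak A_6,V)$ has order two, and the two classes of complements are the stabilizers of a node and of a trope. After a switch and a translation we may assume that $h$ is fixed by the stabilizer of $n_0$. Then $h\in M_3$. ∎

**Theorem 5.3.** *Every element of $\mathrm{Hol}_{\mathrm{nc}}(\mathcal A_2,\mathcal F_{2d})$ is one of the maps $p_{i,h}$.*

*Proof.* Represent the map by a reduced datum. By Proposition 3.2, $S=P(a)$ with $a\mid6$. If $a=1$, the embedding is unique by (N2), and $\mathrm{NS}=M_1$. If $a=2$, apply Proposition 5.2 and (5.1). If $3\mid a$, apply Proposition 4.1. ∎

## 6. The exact count

Throughout this section $h^2$ is $4$ or $2$, so $h$ is automatically primitive. Maps with different values of $a$ are distinct.

### 6.1. Families 1, 2 and 4

By Lemma 2.1, the maps in family 1 correspond to the $O(M_1)$-orbits of $h$. In family 4, vectors in one $O(M_4)$-orbit give the same map.

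**Lemma 6.1.** *Two vectors $h,h'\in M_2$ define the same map if and only if they are related by an isometry of $M_2$ fixing $\xi$.*

*Proof.* By (5.1), they define the same map exactly when $gh=h'$ for some isometry $g$ of $\mathrm{II}_{1,25}$ preserving $R$. Given such a $g$, both $A_{11}$ and $gA_{11}$ are orthogonal to $h'$ and contain the $\eta_j$. They lie in one component of the root system of $h'^\perp$, which has type $A_n$ or $D_n$.

In type $A_n$ they coincide. In type $D_n$ they differ by reflections in the roots $\varepsilon_{2j-1}+\varepsilon_{2j}$, which fix $R$ and $h'$. So we may assume that $g$ preserves $\widehat R$. It preserves $A_3$, and hence fixes $\xi$.

Conversely, the stabilizer of $\xi$ in $O(A_{M_2})=\mathfrak S_3\times\{\pm1\}$ has order four. It is induced by the signs $\pm1$ on $A_3$ and $A_{11}$, and these preserve $R$. ∎

The lattices $M_1,M_2,M_4$ are the complements in $\mathrm{II}_{1,17}$ of
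$$F=A_1,\qquad F=D_4\oplus A_2,\qquad F=E_7 .$$
Each $F$ has no proper even overlattice, and $O(F)\to O(A_F)$ is onto. Let $J$ be the complement of $h$ in $\mathrm{II}_{1,17}$. By (N1) and (N2), the orbits to be counted correspond to isometry classes of pairs $F\subset J$. In family 2 the pair also carries a nonzero class $\xi\in A_{D_4}$.

For $h^2=4$, the lattice $J$ runs through the even sublattices of the nine definite unimodular lattices of rank $17$. For $h^2=2$, it runs through the four even definite lattices of rank $17$ and determinant $\pm2$; see [CS99, Chapters 15–17]. In each, isomorphic components of the root system are exchanged by an isometry. The numbers of classes are as follows.

| roots of $J$ | $A_1$ | $(D_4\oplus A_2,\xi)$ | $E_7$ |
|---|---|---|---|
| $D_{17}$ | 1 | 2 | 0 |
| $E_8D_9$ | 2 | 6 | 1 |
| $D_{12}D_5$ | 2 | 6 | 0 |
| $E_7^2A_3$ | 2 | 2 | 1 |
| $A_{15}A_1^2$ | 2 | 0 | 0 |
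| $E_8^2$ | 1 | 2 | 1 |
| $D_{16}$ | 1 | 2 | 0 |
| $D_8^2$ | 1 | 4 | 0 |
| $A_{11}E_6$ | 2 | 1 | 0 |
| **total for $h^2=4$** | **14** | **25** | **3** |
| $E_8^2A_1$ | 2 | 2 | 1 |
| $D_{16}A_1$ | 2 | 2 | 0 |
| $D_{10}E_7$ | 2 | 5 | 1 |
| $A_{17}$ | 1 | 0 | 0 |
| **total for $h^2=2$** | **7** | **9** | **2** |

To check the entries, recall that in an irreducible simply laced root system the subsystems of each type $A_1$, $A_2$, $D_4$, $E_7$ form at most one Weyl orbit. This gives the columns for $A_1$ and $E_7$.

The roots orthogonal to $D_4$ in $D_n,E_6,E_7,E_8$ form $D_{n-4},\emptyset,A_1^3,D_4$, respectively. The stabilizer of $D_4$ has two orbits on the three classes $\xi$ in type $D_n$ with $n\geq5$, and one orbit in type $E$. For each position of $D_4$, multiply this number by the number of components of $D_4^\perp$ which contain an $A_2$. For instance, $E_8D_9$ gives $1\cdot2+2\cdot2=6$.

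In every case of family 2, the roots orthogonal to $F$ still contain an $A_2$. So $N$ contains an $A_2$.

### 6.2. Family 3

Write $h=xH-yn_0-zn'$, with $x\in\mathbb Z_{>0}$, $y,z\in\frac12\mathbb Z$ and $y-z\in\mathbb Z$. Then $d=2x^2-y^2-15z^2$.

Let $\theta_6$ be the sum of the six tropes meeting $n_0$, and $\theta_{10}$ the sum of the other ten. The reflections of $M_3$ in $n_0$, $n'$, $\theta_6$, $\theta_{10}$ and $H-2n_0$ all extend to $\mathrm{NS}$. The first four are induced by products of commuting reflections in roots. The last vector has square $-4$ and pairs evenly with $\mathrm{NS}$.

All five vectors have positive degree with respect to the ample class $2H-\frac12(n_0+n')$. Minimizing the degree of $h$, we may therefore assume
$$y,z\ge0,\qquad y+5z\le2x,\qquad3z\le x,\qquad y\le x .$$
Then $(y/x,z/x)$ lies in the pentagon with vertices $(0,0)$, $(1,0)$, $(1,\frac15)$, $(\frac13,\frac13)$, $(0,\frac13)$. Checking the vertices gives $h^2\ge\frac49x^2$.

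For $d=2$ we get $x\le3$, and the solutions are
$$(x,y,z)=(1,0,0),\quad(2,\tfrac32,\tfrac12),\quad(3,1,1).$$
The first is the Kummer quartic, for which $N$ has root system $A_1^{16}$. The third is its image under a switch. The second is the Weddle class
$$\tfrac23\theta_6+\tfrac12n_0+\tfrac16n' .$$
The curves in this expression span $\mathrm{NS}_{\mathbb Q}$, so the class is positive on every other curve. It is positive on the nodes and zero on the six tropes. Its root system is thus $A_1^6$.

For $d=1$ the only solution is $(1,1,0)$. This is the double plane branched along six lines tangent to a conic, with root system $A_1^{15}$.

None of these root systems contains an $A_2$, so none of these maps belongs to family 2. We obtain two further maps in degree four and one in degree two.

### 6.3. Families 5 and 6

The lattice $M_5$ is the complement of $F=A_1^3$ in $\mathrm{II}_{1,9}$, and we argue as in §6.1. For $h^2=4$, either $J=E_8\oplus\langle-4\rangle$, with one class of $F$, or $J=D_9$, with two. For $h^2=2$ we have $J=E_8\oplus A_1$, with two classes.

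In each case an isometry of $J$ transposes two of the three summands of $F$ and preserves the third. So the stabilizer of $h$ induces a transposition in $O(A_{M_5})=\mathfrak S_3$. An isometry of $M_5$ inducing an even permutation extends to $\Lambda$, by the identity on $S$ and a power of $\omega$ on $K$. Hence each $O(M_5)$-orbit gives a single map.

For $M_6$, the units of $\mathbb Z[\sqrt2]$ show that the vectors of square $4$ form one orbit, as do those of square $2$. Since $O(A_{M_6})=\pm1$, there is one map in each degree.

The maps found in families 4, 5 and 6 are distinguished by the root system of $N$. Nonzero vectors of $L_4$ and $K^\#$ have norm at least $3$, so in families 4 and 5 all roots of $N$ lie in $M_i$. The root systems are:

| | family 4 | family 5 |
|---|---|---|
| $h^2=4$ | $D_9A_1,\ E_7A_3,\ E_8A_1$ | $D_4A_1,\ D_5A_1,\ A_3A_1^3$ |
| $h^2=2$ | $E_8A_1^2,\ D_{10}$ | $D_4A_1^2,\ D_6$ |

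In family 6 the roots span a subrepresentation of $W_{15}\oplus\mathbb Q$, so their rank is $0$, $1$, $15$ or $16$.

### 6.4. The total

**Theorem 6.2.** *There are $48$ nonconstant orbifold maps from $\mathcal A_2$ to each of $\mathcal F_4$ and $\mathcal F'_4$, and $22$ to $\mathcal F_2$.*

*Proof.* By Theorem 5.3 and the counts above, the numbers for $\mathcal F_4$ and $\mathcal F_2$ are
$$14+25+2+3+3+1=48,\qquad 7+9+1+2+2+1=22 .$$
By Lemma 2.2, each of the $48$ maps lifts to an orbifold map to $\mathcal F_4'$. In each case $N$ contains a root. The reflection in this root fixes the image of $\mathbb H_2$ pointwise and induces the covering involution of $\mathcal F_4'\to\mathcal F_4$. So the lift is unique. ∎

## 7. Discussions

### 7.1. Growth in the degree

**Corollary 7.1.** *There are constants $c_1,c_2>0$ such that, for all $d\geq1$,*
$$c_1d^{15/2}\le\#\mathrm{Hol}_{\mathrm{nc}}(\mathcal A_2,\mathcal F_{2d})\le c_2d^{15/2}.$$

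*Proof.* Let $M$ be one of $M_1,M_2,M_4,M_5$, and let $n$ be its rank. Siegel's formula [Sie36] gives
$$\sum_h|O(M)_h|^{-1}=c_M\,d^{\,n/2-1}\prod_p\beta_p(d).$$
The sum is over orbits of primitive vectors of square $2d$, and $\beta_p$ is the primitive local density. Since $n\ge5$ and $M$ contains $U$, the product lies between two positive constants. The stabilizers have bounded order. So the number of orbits has order of magnitude $d^{n/2-1}$.

The lattices $M_3$ and $M_6$ have $O(d^{3/2})$ orbits, since their orthogonal groups act cocompactly on hyperbolic space. Each $O(M_i)$-orbit gives at most $|O(A_{M_i})|$ maps. Distinct orbits in $M_1$, which has rank $17$, give distinct maps. ∎

### 7.2. The choice of monodromy

**Corollary 7.2.** *For either target $\mathcal F_4$ or $\mathcal F_4'$, there are fewer than $2^{152}$ conjugacy classes of pairs consisting of a nonconstant equivariant holomorphic map $\mathbb H_2\to\mathcal D$ and a monodromy for it.*

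*Proof.* Fix a lift of one of the $48$ maps. The value of a monodromy at $\gamma$ is determined up to the group of elements acting by $\pm1$ on $S$. Multiplying such an element by its sign and restricting to $N$ embeds this group in $\mathrm{GL}_{16}(\mathbb Z)$. By Minkowski's bound its order divides
$$2^{31}\cdot3^{10}\cdot5^4\cdot7^2\cdot11\cdot13\cdot17<2^{73}.$$
Since $\Gamma$ has two generators [Ben80], there are fewer than $48\cdot2^{146}$ pairs. ∎

This last bound is crude. Also, the existence of a monodromy is used essentially in Lemma 3.1, so we make no claim about maps of the coarse spaces which admit none.
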